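\documentclass[11pt,letterpaper,notitlepage]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,natbib,listings}
\setcitestyle{numbers,super,comma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf \Large Seeing every period of the logistic cascade with the fewest LEDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An array of light emitting diodes (LEDs), one for each cell of a fixed partition
of $[0,1]$, can display an orbit of the logistic map, but it may blink with a
shorter period than the orbit has. We prove that $k+1$ intervals are necessary
and sufficient to show the true period at every parameter of the
period-doubling cascade up to period $2^k$. Ten LEDs therefore reach period 512,
and cannot reach 1024. Equal cells, however many, miss period 4 on an interval
of parameters. If one LED may serve many intervals, a single LED shows the whole
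cascade. In contrast, showing all periodic windows up to period $P$ takes a
number of intervals exponential in $P$.
\end{abstract}

\section{Introduction}
Period doubling is usually the first route to chaos that a student meets, and a
row of blinking lights is a cheap way to demonstrate it. Serna and
Joshi\cite{Serna} built such a device from an Arduino board and ten LEDs, one
for each tenth of $[0,1]$. It shows fixed points, a 2-cycle and irregular
motion. They report that periods 4, 8 and higher cannot be seen clearly, and
propose more LEDs as the remedy. Later Arduino demonstrations added wireless
control\cite{Silva} or used ten LEDs on another board.\cite{Rusyn} Symbolic
dynamics offers a display with two cells, cut at $1/2$.\cite{MSS,MT} It shows only
half the period of each $2^k$-cycle from the birth of the cycle until it is
superstable. Misplaced cuts have been studied in the chaotic regime.\cite{Bollt}
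We know of no earlier determination of how many cells are needed to show the
periods correctly at every parameter.

This paper gives the exact answer for the cascade: one cut for each doubling.
With the cuts in the right places, the same ten LEDs show all periods
$1,2,4,\dots,512$ throughout their parameter ranges, and no other choice of ten
intervals goes further (Theorem~\ref{Thm:main}). We also obtain a one-LED display
for the entire cascade (Theorem~\ref{Thm:one}), and exponential upper and lower
bounds for all periodic windows (Theorem~\ref{Thm:windows}). The proofs rest on
two properties of the map. The central point of each cycle of the cascade moves
monotonically with the parameter, so one cut is enough for each doubling. The
cycles at different doublings have no point in common, for an arithmetic reason,
so no cut can serve twice.

\section{One dimensional maps}
We write the logistic map as
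\begin{equation}
  X_{n+1}=f_A(X_n)=A\,X_n(1-X_n),\qquad 0<A\le4 .
\end{equation}
Superscripts on maps denote iteration. The \textit{multiplier} of a cycle of
minimal period $p$ is the derivative of $f_A^p$ at any of its points, and a
\textit{flip cycle} is a cycle with multiplier $-1$. To follow the cascade, put
\[
  R_0(u)=\frac A4-\frac12-Au^2,\qquad R_{k+1}=-R_k\circ R_k,\qquad
  \phi_k(u)=\frac12+(-1)^ku .
\]
Each $R_k$ is even, and $f_A^{2^k}\circ\phi_k=\phi_k\circ R_k$. Write
$R_k(u)=G_k(u^2)$, $\Phi_k(y)=G_k(y)^2$ and $g_k=R_k(0)$. Then
\[
  G_{k+1}=-G_k\circ\Phi_k,\qquad g_{k+1}=-R_k(g_k).
\]

We use the classical description of the quadratic family.\cite{CE,MvS,MT,DH} The
map $f_A$ has at most one non-repelling cycle. There are parameters
\[
  1=A_0<b_0<A_1<b_1<A_2<\cdots\ \longrightarrow\ A_\infty,
\]
with $A_1=3$ and $A_2=1+\sqrt6$, that have the following properties. Set
$a_{-1}=1/2$. In (F1)--(F3), let $A_k<A<A_\infty$.
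\begin{itemize}
\item[(F1)] $R_k$ maps $[-a_{k-1},a_{k-1}]$ into itself, and $G_k'<0$ on
$[0,a_{k-1}^2]$.
\item[(F2)] $R_k$ has exactly one fixed point $a_k$ in $(-a_{k-1},a_{k-1})$. It
is analytic in $A$ and tends to $-a_{k-1}(A_k)$ as $A\downarrow A_k$. The point
$\phi_k(a_k)$ has minimal period $2^k$. For $A\le A_{k+1}$ its cycle attracts
almost every $X_0$.
\item[(F3)] The multiplier $\mu_k=R_k'(a_k)$ is less than 1. It equals $-1$ at
$A_{k+1}$, and is greater than $-1$ before and less than $-1$ after. For $A>b_k$
we have $0<a_k<g_k$.
\item[(F4)] $g_k(b_k)=0$, and $g_{k+1}\le0$ for $b_k\le A\le b_{k+1}$.
\end{itemize}

Our first step is a convexity property, valid at every level of the cascade. Let
$\kappa_k=-G_k''/G_k'$.

\begin{lemma}\label{Lem:convex}
Let $b_k<A<A_\infty$. Then
\begin{equation}\tag{$H_k$}
  \kappa_k\text{ is nondecreasing and }\ 0\le\kappa_k\le\frac1{2g_k^2}
  \quad\text{on }[0,g_k^2].
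\end{equation}
In particular $G_k$ is convex there. For $k\ge1$, also $g_k<0.48\,g_{k-1}$.
\end{lemma}

\begin{proof}
$(H_0)$ holds because $\kappa_0=0$. For $A\ge b_{j+1}$ define
\[
  \lambda_j=g_{j+1}/g_j,\qquad s_j=R_j(g_{j+1})/g_j .
\]
In Steps 1 and 2 we fix such $j$ and $A$, assume $(H_j)$, and drop the index.
Rescale by $G(y)=G_j(g_j^2y)/g_j$, and put $\Phi=G^2$ (the square) and
$a=a_j/g_j$. On $[0,1]$ the function $G$ is decreasing and convex, and
$\kappa=-G''/G'$ is nondecreasing with values in $[0,1/2]$. Moreover
\[
  G(0)=1,\quad G(1)=-\lambda,\quad G(\lambda^2)=s,\quad G(s^2)=g_{j+2}/g_j ,
\]
and $0\le\lambda\le a$ by (F1).

\textit{Step 1. If $s\ge2/3$, then $\lambda<0.48$, and $(H_{j+1})$ holds when
$A>b_{j+1}$.} Convexity gives $s\le1-(1+\lambda)\lambda^2$. Hence
$\lambda^2(1+\lambda)\le1/3$, and so $\lambda<0.48$.

On $[0,\lambda^2]$ put $r=|G'|/G$. For $\tilde G=-G\circ\Phi$ and
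$\tilde\kappa=-\tilde G''/\tilde G'$, the chain rule gives
\begin{equation}\label{Eq:kappa}
  \tilde\kappa=\kappa+r\,\bigl(1-2\Phi\,\kappa(\Phi)\bigr)
  =r+\kappa-|\Phi'|\,\kappa(\Phi).
\end{equation}
By convexity, $|G'(y)|\ge(G(y)+\lambda)/(1-y)\ge G(y)$, so $r\ge1$ and
$r'=r(r-\kappa)>0$. Since $\Phi$ is decreasing with values in $[0,1]$, the factor
$1-2\Phi\,\kappa(\Phi)$ is nonnegative and nondecreasing. The first form in
\eqref{Eq:kappa} shows that $\tilde\kappa$ is nonnegative and nondecreasing.

On $[0,a^2]$ the function $G$ is positive and convex, so $\Phi$ is convex. For
$y\le\lambda^2\le a^2$ it follows that $|\Phi'(y)|\ge|\Phi'(a^2)|=|\mu_j|>1$.
Also $\Phi(y)\ge a^2\ge y$, so $\kappa(\Phi(y))\ge\kappa(y)$. The second form in
\eqref{Eq:kappa} now gives $\tilde\kappa\le r$. Using convexity once more,
\[
  \lambda^2\tilde\kappa(\lambda^2)\le\frac{\lambda^2|G'(\lambda^2)|}{s}
  \le\frac{1-s}{s}\le\frac12 .
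\]
This is $(H_{j+1})$.

\textit{Step 2. If $s=2/3$, then $g_{j+2}/g_j>0.24$.} Because $\kappa\le1/2$, the
function $|G'(y)|e^{y/2}$ is nondecreasing. Therefore
\[
  \frac{G(4/9)+\lambda}{1+\lambda}
  =\frac{\int_{4/9}^1|G'|\,dy}{\int_0^1|G'|\,dy}
  \ge\frac{\int_{4/9}^1e^{-y/2}\,dy}{\int_0^1e^{-y/2}\,dy}
  =\frac{e^{5/18}-1}{e^{1/2}-1}>\frac{0.319}{0.649}>0.49 .
\]
Thus $G(4/9)>0.49-0.51\lambda>0.24$.

\textit{Step 3. We have $s_j>2/3$ wherever $s_j$ is defined.} Each $s_j$ is
continuous and equals 1 at $b_{j+1}$, and only finitely many are defined at any
$A<A_\infty$. If the claim fails, there is a least $A$ at which some $s_j$ equals
$2/3$. At this parameter every $s_i$ that is defined is at least $2/3$. Step 1
gives $(H_i)$ whenever $b_i<A$, and $\lambda_i<0.48$ whenever $b_{i+1}\le A$. If
$A\le b_{j+2}$, then $g_{j+2}\le0$ by (F4). Otherwise
$g_{j+2}/g_j=\lambda_j\lambda_{j+1}<0.2304$. Both cases contradict Step 2.

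The lemma follows from Steps 1 and 3 by induction on $k$.
\end{proof}

Next we vary the parameter. Put $W_k=-\partial_AG_k/G_k'$. The idea of carrying
positive decreasing functions through the doubling step is due to Eckmann and
Epstein,\cite{EE} who used it at the Feigenbaum fixed point.
Lemma~\ref{Lem:convex} lets us use it at every level and every parameter. The
function $W_k$ is a weighted sum of inverse derivatives along an orbit. Such sums
are also differentiated in the initial point in recent work on monotonicity of
entropy.\cite{Mono}

\begin{lemma}\label{Lem:motion}
Let $A_k<A<A_\infty$. On $[0,a_{k-1}^2]$ the function $W_k$ is strictly
decreasing and satisfies $0\le W_k\le W_0$. Moreover
\begin{equation}\label{Eq:signs}
  \frac{da_k}{dA}>0,\qquad
  \frac{d}{dA}\Bigl[A\bigl(\tfrac14-a_k^2\bigr)\Bigr]>0,\qquad
  \text{and}\qquad\frac{d\mu_k}{dA}<0\ \text{ if }A>b_k .
\end{equation}
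\end{lemma}

\begin{proof}
The first statement holds for $W_0(y)=(1/4-y)/A$. Assume it for $k$ and let
$A>A_{k+1}$. Differentiating $G_{k+1}=-G_k\circ\Phi_k$ gives, on $[0,a_k^2]$,
\[
  W_{k+1}(y)=W_k(y)-\frac{W_k(\Phi_k(y))}{|\Phi_k'(y)|}.
\]
On this interval $\Phi_k$ is decreasing, with values in
$[a_k^2,g_k^2]\subset[0,a_{k-1}^2]$, and it is convex by Lemma~\ref{Lem:convex}.
The subtracted term is therefore nonnegative and nondecreasing. Hence $W_{k+1}$
is strictly decreasing and $W_{k+1}\le W_k$. At the right endpoint
$W_{k+1}(a_k^2)=W_k(a_k^2)(1-1/|\mu_k|)\ge0$, which completes the induction.

Now evaluate all functions at $a_k^2$. We have $W_k>0$ there, because
$a_k^2<a_{k-1}^2$. Differentiating $G_k(a_k^2)=a_k$, and using $\mu_k=2a_kG_k'$,
we find
\[
  \frac{da_k}{dA}=\frac{|G_k'|\,W_k}{1-\mu_k}>0,\qquad
  \frac{d}{dA}\Bigl[A\bigl(\tfrac14-a_k^2\bigr)\Bigr]
  =A\Bigl(W_0-W_k+\frac{W_k}{1-\mu_k}\Bigr)>0 .
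\]
Finally, for $A>b_k$,
\[
  \frac{d\mu_k}{dA}=2a_k\bigl(|G_k'|\,W_k\bigr)'
  +2G_k'\,\bigl(1-2a_k^2\kappa_k\bigr)\frac{da_k}{dA}.
\]
The first term is at most zero, because $|G_k'|$ and $W_k$ are nonnegative and
nonincreasing. The second is negative, because $2a_k^2\kappa_k\le a_k^2/g_k^2<1$.
\end{proof}

The last lemma is arithmetic. As in Monsky's theorem on triangulations,\cite{Monsky}
extend the 2-adic valuation from $\mathbb Q$ to a map
$v:\mathbb R\to\mathbb R\cup\{\infty\}$. Thus $v(2)=1$, $v(xy)=v(x)+v(y)$, and
$v(x+y)\ge\min(v(x),v(y))$, with equality when $v(x)\ne v(y)$. Part (a) below is
close to known integrality results for parabolic parameters,\cite{Milnor} and
2-adic valuations have also been applied to parabolic multiplicities.\cite{BHV}

\begin{lemma}\label{Lem:adic}
Let $x_0,\dots,x_{p-1}$ be a flip cycle of $f_A$ of minimal period $p$.
\begin{itemize}
\item[(a)] $v(A)=0$, and $v(x_j)\ge0$ for all $j$.
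\item[(b)] If $p\ge2$ is a power of two, then
$2^{1-p}/p\le v(x_j)\le2^{-p/2}/p$ for all $j$.
\item[(c)] A given real number lies on a flip cycle of period $p$ for at most $p$
values of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Indices are taken modulo $p$.

(a) The numbers $\zeta_j=A(1-2x_j)$ have product $-1$ and satisfy
\[
  \zeta_j^2=2\zeta_{j+1}+A(A-2).
\]
Their least valuation $\sigma$ is at most 0, so
$v(\zeta_i^2-\zeta_j^2)\ge1+\sigma>2\sigma$ for all $i,j$. Hence every $\zeta_j$
has valuation $\sigma$, and $\sigma=0$. It follows that $v(A(A-2))=0$, which
forces $v(A)=0$. If $v(x_j)<0$, then $v(x_{j+1})=2v(x_j)$, and the valuations
decrease forever. This is impossible on a cycle.

(b) The multiplier condition is
\begin{equation}\label{Eq:flip}
  A^p\prod_j(1-2x_j)=-1 .
\end{equation}
Hence $v(A^p+1)\ge1$. Put $\alpha=A-1$. Since $\alpha^p\equiv A^p+1$ modulo 2, we
have $v(\alpha)>0$. Let $D(x)=f_A(x)-x=\alpha x-Ax^2$. Modulo 2 the polynomial $D$
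is additive in $x$. So for $n$ a power of two the $n$th iterate of
$\mathrm{id}+D$ is $\mathrm{id}+D^n$ modulo 2, that is,
\begin{equation}\label{Eq:cong}
  f_A^n(x)-x-D^n(x)\in2x\,\mathbb Z[A,x].
\end{equation}
Taking $n=p$ gives
\begin{equation}\label{Eq:big}
  v\bigl(D^p(x_j)\bigr)\ge1+v(x_j).
\end{equation}
If $v(y)=0$, then $v(D(y))=0$. So \eqref{Eq:big} implies $v(x_j)>0$. As
$x_{j+1}=x_j\,A(1-x_j)$, all the $x_j$ have the same valuation $\omega>0$.

Now \eqref{Eq:flip} gives $v(A^p+1)>1$. The expansion of $(1+\alpha)^p+1$ is
$2+\alpha^p$ plus terms of valuation greater than 1. Hence $v(\alpha)=1/p$. With
$q=p/2$, the expansion of $(1+\alpha)^q+1$ then gives
\begin{equation}\label{Eq:half}
  v(A^q+1)=1/2 .
\end{equation}
From $D(y)=y(\alpha-Ay)$ we also obtain
\[
  v(D(y))\ \begin{cases}
    =2v(y)&\text{if }v(y)<1/p,\\
    \ge2/p&\text{if }v(y)=1/p,\\
    =v(y)+1/p&\text{if }v(y)>1/p.
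  \end{cases}
\]
If $2^{p-1}\omega<1/p$, then $v(D^p(x_j))=2^p\omega<1$, contrary to
\eqref{Eq:big}. This proves the lower bound.

Suppose that $2^q\omega>1/p$. Then $v(D^q(x_j))>1/p$ for every $j$, and therefore
$v(D^p(x_j))=v(D^q(x_j))+1/2$. By \eqref{Eq:big}, $v(D^q(x_j))>1/2$. By
\eqref{Eq:cong} with $n=q$, it follows that $v(x_j+x_{j+q})>1/2$. On the other
hand,
\[
  x_{j+1}-x_{j+q+1}=A\,(1-x_j-x_{j+q})\,(x_j-x_{j+q}).
\]
Apply this for $j=0,\dots,q-1$ and use $x_0\ne x_q$. The result is
$A^q\prod_{j<q}(1-x_j-x_{j+q})=-1$. Hence $v(A^q+1)>1/2$, contrary to
\eqref{Eq:half}. This proves the upper bound.

(c) Let $x$ lie on such a cycle. By (a), the coefficients of the polynomial
\[
  Q(T)=1+T^p\prod_{j<p}\bigl(1-2f_T^j(x)\bigr)
\]
belong to the ring $\mathcal O=\{v\ge0\}$. Every parameter in question is a root
of $Q$ in $\mathcal O$. If there are $s$ of them, then $Q$ has a monic factor of
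degree $s$ in $\mathcal O[T]$. Modulo the maximal ideal $\{v>0\}$, the polynomial
$Q$ becomes $1+T^p$, so $s\le p$.
\end{proof}

\section{Setup}
The circuit is that of Serna and Joshi,\cite{Serna} and only the rule that
selects the LED changes. A \textit{display} is a map $L$ from $[0,1]$ to a finite
set of states. It is chosen once and does not depend on $A$. A \textit{switching
point} is a point at which $L$ is not locally constant. An \textit{interval
display} with $N$ LEDs divides $[0,1]$ into $N$ intervals and gives one LED to
each. Its switching points, at most $N-1$ in number, are its \textit{thresholds}.

A display \textit{shows} a cycle $x_0,x_1,\dots$ if the sequence
$L(x_0),L(x_1),\dots$ has the same minimal period as the cycle. An orbit attracted
to the cycle blinks in exactly this pattern after a transient, provided that no
$x_j$ is a switching point. For a given period $p$ and a given switching point
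$0<t<1$, the proviso excludes only finitely many $A$, since $f_A^p(t)-t$ is a
nonzero polynomial in $A$.

For $k\ge1$, let $\mathcal C_k$ be the flip cycle at $A_k$. It has period
$2^{k-1}$. We place the $k$th threshold at its central point:
\begin{equation}\label{Eq:thresholds}
  t_k=\phi_{k-1}(\tau_k),\qquad\tau_k=a_{k-1}(A_k).
\end{equation}
The first two are
\[
  t_1=\frac23,\qquad t_2=\frac{2+\sqrt6-\sqrt2}{2+2\sqrt6}\approx0.43996 .
\]
The others can be located beforehand by solving $R_{k-1}(u)=u$ and
$R_{k-1}'(u)=-1$ along the branch (F2).

\section{The sketch}
Listing~\ref{List01} gives the main loop for ten LEDs. It counts the thresholds
that do not exceed $X$ and lights the LED with that number.

\lstset{language=C++,basicstyle=\small,frame=single,captionpos=b}
\begin{lstlisting}[float=h,caption={Main loop. The array \texttt{T} holds
$t_1,\dots,t_9$, and \texttt{flash(i)} lights LED \texttt{i} for a fixed time.},
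label={List01}]
  void loop() {
      int led = 0;
      for (int i = 0; i < 9; i++)
          if (X >= T[i]) led++;
      flash(led);
      X = A * X * (1.0 - X);
  }
\end{lstlisting}

\begin{theorem}\label{Thm:main}
Let $k\ge1$.
\begin{itemize}
\item[(a)] The interval display with the $k+1$ cells determined by
$t_1,\dots,t_k$ shows the attracting cycle for every $A\le A_{k+1}$, that is,
through the whole range of periods $1,2,\dots,2^k$.
\item[(b)] A display with fewer than $k$ switching points fails on an open
interval of parameters in this range. Thus $k+1$ is the least possible number of
LEDs in an interval display.
\item[(c)] A display whose switching points are all rational fails on an interval
immediately to the right of each of $A_2,A_3,\dots$. In particular this holds for
any number of equal cells.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $A\le A_1$ the period is 1 and there is nothing to prove. Let
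$A_j<A\le A_{j+1}$ with $1\le j\le k$. In the coordinate $\phi_{j-1}$, the
attracting cycle contains the points $-a_j$ and $w_j=R_{j-1}(a_j)$, and
$R_{j-1}$ exchanges them. They are therefore $2^{j-1}$ steps apart in time. We
call them \textit{twins}.

By Lemma~\ref{Lem:motion}, $a_j$ increases strictly from its limit $-\tau_j$, and
$a_{j-1}$ increases strictly from $\tau_j$. Since $|a_j|<a_{j-1}$, (F1) gives
$w_j>a_{j-1}$. Altogether
\begin{equation}\label{Eq:straddle}
  -a_j<\tau_j<a_{j-1}<w_j .
\end{equation}
So $t_j$ lies strictly between the twins, and they light different LEDs. The
period of the blinking divides $2^j$ but not $2^{j-1}$, and hence equals $2^j$.

(b) As $A\downarrow A_j$, points of the $2^j$-cycle that are $2^{j-1}$ steps
apart converge to the same point of $\mathcal C_j$. If $\mathcal C_j$ contains no
switching point, then for all $A$ slightly above $A_j$ the period of the blinking
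divides $2^{j-1}$. A successful display thus needs a switching point on each of
$\mathcal C_1,\dots,\mathcal C_k$.

These cycles are pairwise disjoint. Indeed, $\mathcal C_1=\{2/3\}$ has valuation
1. For $p=2,4,8,\dots$, the ranges of valuations in Lemma~\ref{Lem:adic}(b) lie in
$(0,1)$, and they are disjoint because $2^{-p}/(2p)<2^{1-p}/p$.

(c) Nonzero rational numbers have integer valuation. So for $j\ge2$ no point of
$\mathcal C_j$ is rational, and the argument in (b) applies.
\end{proof}

For example, three LEDs with thresholds $t_1,t_2$ show periods 1, 2 and 4
throughout their ranges. Ten equal cells show the 2-cycle as a fixed point for
$3<A<(15+5\sqrt{93})/21\approx3.0104$, where both of its points lie in
$[0.6,0.7)$.

The thresholds have to be rounded in practice, and the cost of this is only
quadratic. Suppose that a smooth map $F$ has a fixed point $\xi$ with multiplier
$\mu$, and that $F^2(\xi+h)=\xi+h$ with $h\ne0$. Taylor's formula for $F^2$ gives
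\begin{equation}\label{Eq:taylor}
  (1+\mu)\Bigl(1-\mu-\tfrac12\mu F''(\xi)\,h\Bigr)=\tfrac16\,(F^2)'''(\theta)\,h^2
\end{equation}
for some $\theta$ between $\xi$ and $\xi+h$. Apply this to $F=R_{j-1}$,
$\xi=a_{j-1}$ and either twin. As $A\downarrow A_j$ we have $h\to0$, so
$|1+\mu_{j-1}|=O(h^2)$. By \eqref{Eq:signs}, $|1+\mu_{j-1}|$ is at least a
positive constant times $A-A_j$, while $a_{j-1}-\tau_j=O(A-A_j)$. Together with
\eqref{Eq:straddle} and compactness, this gives a constant $c_j>0$ such that
\begin{equation}\label{Eq:sqrt}
  \min(\tau_j+a_j,\ w_j-\tau_j)\ge c_j\sqrt{A-A_j}
  \qquad(A_j<A\le A_{j+1}).
\end{equation}
An error $\eta$ in $t_j$ can therefore hide period $2^j$ only when
$A-A_j\le\eta^2/c_j^2$.

By Theorem~\ref{Thm:main}, the whole cascade needs infinitely many switching
points. It does not need infinitely many LEDs, if one LED may serve several
intervals.

\begin{theorem}\label{Thm:one}
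There is a set $E\subset(2/3,A_\infty/4)$ such that a single LED, lit when
$X_n\in E$ and dark otherwise, shows the attracting cycle for every
$A<A_\infty$. For each $x<A_\infty/4$, the set $E\cap[0,x]$ is a finite union of
intervals and points.
\end{theorem}

\begin{proof}
For $k\ge1$ and $A_k<A\le A_{k+1}$, the images of the twins under $f_A$ are
\[
  M(A)=A\bigl(\tfrac14-a_k^2\bigr),\qquad m(A)=A\bigl(\tfrac14-w_k^2\bigr).
\]
They are $2^{k-1}$ steps apart on the cycle, and $m(A)<M(A)$. Put $M(3)=2/3$ and
$M_k=M(A_k)$. By (F2), $M$ is continuous across each $A_k$, and by
\eqref{Eq:signs} it is strictly increasing. Lemma~\ref{Lem:convex} gives
$|a_k|<g_{k-1}\to0$, so $M$ maps $(3,A_\infty)$ bijectively onto
$(2/3,A_\infty/4)$.

Define $\psi(M(A))=m(A)$. Then $\psi(x)<x$, and $\psi$ is continuous on each
$(M_k,M_{k+1}]$. By \eqref{Eq:sqrt},
\[
  M_k-m(A)=A\,(w_k^2-\tau_k^2)-(A-A_k)\bigl(\tfrac14-\tau_k^2\bigr)>0
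\]
for $A$ slightly above $A_k$. So $\psi<M_k$ on some interval
$(M_k,M_k+\varepsilon)$. On $[M_k+\varepsilon,M_{k+1}]$, the difference
$x-\psi(x)$ has a positive minimum. Hence the iterates of $\psi$ leave
$(M_k,M_{k+1}]$ downward in a bounded number of steps.

Let $\ell(x)$ be the number of applications of $\psi$ needed to bring $x$ into
$[0,2/3]$. By the above, $\ell$ is bounded on each $[0,M_k]$. Let $E$ be the set
where $\ell$ is odd. Since $\ell(M(A))=\ell(m(A))+1$, exactly one of $M(A)$ and
$m(A)$ lies in $E$, and the LED has minimal period $2^k$. Finally, $\psi$ is
semialgebraic on $(2/3,M_k]$. So $E\cap[0,M_k]$ is semialgebraic, and hence is a
finite union of intervals and points.
\end{proof}

Beyond $A_\infty$ the situation changes. Let $N(P)$ be the least number of LEDs
in an interval display that shows every attracting cycle of period at most $P$,
for every $A\le4$. For $p\ge2$, the parameters with an attracting cycle of
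minimal period $p$ form $\nu(p)$ windows, where $\nu(p)\le2^p$ and
$\nu(p)\sim2^{p-1}/p$. Each window ends at a flip cycle, from which an attracting
$2p$-cycle is born, and every flip cycle of period $p$ arises in this
way.\cite{MSS,MT,DH}

\begin{theorem}\label{Thm:windows}
There is an absolute constant $C$ such that, for $P\ge4$ and
$p=\lfloor P/2\rfloor$,
\[
  \frac{\nu(p)}{p}\le N(P)\le C^P .
\]
In particular, $\log N(P)$ is of exact order $P$.
\end{theorem}

\begin{proof}
As in Theorem~\ref{Thm:main}(b), each of the $\nu(p)$ flip cycles of period $p$
must contain a threshold. By Lemma~\ref{Lem:adic}(c), one threshold serves at
most $p$ of them. This gives the lower bound.

For the upper bound we use Levin's inequality (Theorem 3 in the arXiv
version).\cite{Levin} It implies that there is an absolute constant $B$ with the
following property. If a cycle of $z^2+c$ has minimal period $d$ and multiplier
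$\mu$ with $1<|\mu|<e$, then
\[
  \bigl|(\mu-1)d+2c\mu'/\mu\bigr|\le B\,4^d\bigl(\log|\mu|+|\mu'/\mu|\bigr),
\]
where the prime denotes the derivative in $c$. The map $f_A$ is conjugate to
$z^2+c$ with $c=A(2-A)/4$. So for $3\le A\le4$ and $\beta=1/(B+1)$,
\begin{equation}\label{Eq:levin}
  |d\mu/dA|\ge\beta\,4^{-d}\qquad\text{whenever}\qquad-1-\beta\,4^{-d}\le\mu<-1 .
\end{equation}

Take as thresholds all points of all flip cycles of period at most $P/2$,
together with the multiples of $\delta=2^{-KP}$, where $K$ is a large absolute
integer. Their number is at most exponential in $P$. Suppose that an attracting
cycle of period $n\le P$ blinks with minimal period $d<n$. The points
$x_j,x_{j+d},\dots$ then lie in one cell, and so does their convex hull $J_j$.
Since $1/2$ is a threshold, $f_A$ maps $J_j$ homeomorphically onto $J_{j+1}$. Thus
$F=f_A^d$ is a homeomorphism of $J_0$ that permutes at least two points
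cyclically. It follows that $F$ is decreasing, that $n=2d$, and that $F$ has a
fixed point $\xi$ inside $J_0$. The minimal period of $\xi$ is $d$, since its
blinking has that period. Its multiplier $\mu$ is less than $-1$, because there
is only one non-repelling cycle.

Below, $K_1$ and $K_2$ are absolute constants independent of $K$. Let $\xi+h$ be
either endpoint of $J_0$, so that $0<|h|\le\delta$. By Markov's inequality for
polynomials, the first three derivatives of $F$ and $F^2$ on $[0,1]$ are at most
exponential in $P$. For large $K$, \eqref{Eq:taylor} therefore gives
\[
  |1+\mu|\le K_1^Ph^2\le\beta\,4^{-d}.
\]
Continue $\xi$ by moving $A$ in the direction in which $\mu$ increases. By
\eqref{Eq:levin}, we reach a flip cycle after a change in $A$ of at most
$4^d|1+\mu|/\beta$. The parameter stays in $[3,4)$, since for $A\le3$ no
multiplier is below $-1$, and at $A=4$ every multiplier has modulus at least 2.
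Along the way, $|d\xi/dA|=|\partial_AF(\xi)|/(1-\mu)\le4^d$. Hence some threshold
lies within $K_2^Ph^2$ of $\xi$. For large $K$ this distance is less than $|h|$,
for both endpoints. The threshold then lies strictly inside $J_0$, although $J_0$
is contained in one cell. This contradiction proves the upper bound.
\end{proof}

\section{Final comments}
What limits the ten-LED device is the position of its thresholds. More equal
cells never remove the failure at period 4. Nine thresholds at the points
\eqref{Eq:thresholds} show every period up to 512 with no change in the wiring,
and this is the most that ten intervals can do. A rule with many intervals per
LED shows the entire cascade on one light. For all periodic windows the cost is
exponential, and we have not determined the exact exponential rate.

These results are theorems about exact orbits. We have not built the device or
run the listing. The estimate \eqref{Eq:sqrt} covers rounding of the thresholds,
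but not rounding in the iteration itself. In a classroom one should also allow
for long transients close to each doubling, where the cycle attracts weakly.

\end{document}
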